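\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textbf{A short proof of the central limit theorems for non-linear
functionals of trawl processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trawl process is a stationary, infinitely divisible process whose
autocovariance is the tail integral of a non-increasing function $a$. Sauri
proved functional central limit theorems for plug-in estimators of
$\int_0^t g(a(s))\dd s$ and $\int_t^\infty g(a(s))\dd s$ computed from
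high-frequency data over a growing time span. We give a short, self-contained
proof of these theorems. It rests on one moment inequality for sums of products
of a L\'evy basis, which both controls the linearisation error and reduces the
leading term to a sum of independent random variables. The asymptotic covariance
comes from a single fourth-moment identity. The argument needs neither
smoothness nor strict monotonicity of $a$.
\end{abstract}

\section{Introduction}

A trawl process records the mass $X_t=L(A_t)$ that a L\'evy basis $L$ on the
plane assigns to a set $A_t$ sliding along the time axis. The profile of this set
is the \emph{trawl function} $a$, and if $L$ has unit variance then
\[
\mathrm{Cov}(X_0,X_t)=\int_{|t|}^\infty a(s)\dd s .
\]
These processes were introduced by Barndorff-Nielsen \cite{BN}. They can have
short or long memory, and in the latter case their sums and integrals may have
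non-Gaussian limits; see \cite{GM,PPSV,TT}.

Sauri and Veraart \cite{SV} estimated $a$ non-parametrically from $n$
observations at mesh $\Delta_n$ by differencing the sample autocovariance. They
showed that the error at a fixed lag is asymptotically normal at rate
$\sqrt{n\Delta_n}$, whatever the memory of $X$. Sauri \cite{S} then studied
plug-in estimators of
\[
\Psi_t(g)=\int_0^t g(a(s))\dd s,\qquad \Lambda_t(g)=\int_t^\infty g(a(s))\dd s .
\]
His main results, Theorems 5 and 6 of \cite{S}, are functional central limit
theorems (CLTs) at the same rate. His proof, the only one we know of, cuts the
plane into a two-parameter family of cells and rearranges the leading term into
four martingales and three remainders. A martingale CLT then calls for the
analysis of ten conditional variances and covariances. This fills a long appendix
and draws on further estimates from \cite{SV}.

\subsection*{Main contributions}

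We prove both theorems in full, under weaker assumptions on $a$, with no
conditional variance to analyse. The leading term is built from sums
$\sum_kL(F_k)L(G_k)$ in which the sets $G_k$ are disjoint. Whatever the sets
$F_k$ are, such a sum splits into a forward martingale, a backward martingale and
a sum of independent variables. This gives a moment inequality
(Lemma~\ref{lem:key}) that we use three times:
\begin{enumerate}
\item It bounds the estimation error uniformly in the lag, which justifies
linearising $g$.
\item It shows that, within a long block of time, $L$ may be replaced by its
restriction to the vertical strip over that block. The blocks then become
independent.
\item It gives Lyapunov's condition for the blocks.
\end{enumerate}
The covariance is computed directly from $X$, without any decomposition into
martingales. The consistency theorems of \cite{S} come out as a by-product.

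Several ingredients are borrowed. Splitting an increment of $X$ into the mass
entering and the mass leaving the trawl is from \cite[Section 3.3]{SV}, where the
martingale property of the first part is also noted. The plan of linearising $g$
by means of a uniform moment bound, and then checking tightness and
finite-dimensional convergence, is that of \cite{S}. Separating a quadratic form
into a diagonal and two triangular parts is classical (see, e.g.,
\cite[Lemma B.26]{BS}), and so is blocking \cite{Be}. Our covariance computation
is a version of Bartlett's \cite{Ba}; see \cite{V} for trawl-type processes at a
fixed mesh. No result of \cite{S} or \cite{SV} is used in the proofs.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and records the classical facts we need.
The limit theorems are stated in Section~\ref{sec:results}, where their
hypotheses are compared with those of \cite{S}. They are proved in
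Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $|F|$ for the Lebesgue measure of a Borel set $F$ and $[x]$ for the
largest integer not exceeding $x$. For a random variable $U$, put
$\|U\|_r=(\E|U|^r)^{1/r}$ and $\langle U\rangle=U-\E U$. The arrow
$\Longrightarrow$ denotes weak convergence in the Skorokhod space
$\mathcal D([0,T])$, where $T>0$ is arbitrary and fixed.

Let $L$ be a homogeneous L\'evy basis on $\R^2$, that is, an independently
scattered random measure with $\E e^{\mathrm{i}zL(F)}=e^{|F|\psi(z)}$ for
$|F|<\infty$. Here $\psi$ is the characteristic exponent of an infinitely
divisible variable $L'$, the \emph{L\'evy seed}. We assume throughout that
$\mathrm{Var}(L')=1$ and $\E|L'|^4<\infty$. The fourth cumulant of $L'$ is
$\mathfrak K_4=\int x^4\nu(\mathrm dx)$, where $\nu$ is its L\'evy measure.

Let $a:[0,\infty)\to[0,\infty)$ be continuous, non-increasing, integrable and not
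identically zero. The \emph{trawl process} is
\[
X_t=L(A_t),\qquad A_t=\{(v,y):v\le t,\ 0\le y\le a(t-v)\},\qquad t\in\R .
\]
It is strictly stationary. We write $A=A_0$ and
\[
\Gamma(t)=|A\cap A_t|=\int_{|t|}^\infty a(s)\dd s,\qquad
b(t)=\mathrm{sgn}(t)\,a(|t|),
\]
so that $\Gamma'=-b$ away from $0$. By monotonicity, $sa(s)\le|A|$ for all
$s\geq0$.

Three classical facts will be used. The first is Rosenthal's inequality
\cite[Theorem 2.12]{HH}. If $r\ge2$ and $(\eta_k)$ is a finite sequence of
martingale differences for a filtration $(\mathcal F_k)$, then
\begin{equation}\label{eq:ros}
\E\Big|\sum_k\eta_k\Big|^r\asymp
\E\Big(\sum_k\E(\eta_k^2\mid\mathcal F_{k-1})\Big)^{r/2}+\sum_k\E|\eta_k|^r ,
\end{equation}
meaning that each side is at most a constant, depending only on $r$, times the
other.

The second is Lyapunov's CLT. Suppose that for each $n$ the finitely many
variables $(U_{n,j})_j$ are independent and centred, that
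$\sum_j\E U_{n,j}^2\to\sigma^2\ge0$, and that $\sum_j\E|U_{n,j}|^r\to0$ for some
$r>2$. Then $\sum_jU_{n,j}\overset{d}{\to}N(0,\sigma^2)$.

The third is a fourth-moment identity. Extend $L$ linearly to finite combinations
$f$ of indicators of sets of finite measure. Since
$\E e^{\mathrm iL(f)}=\exp\int\psi(f)$, the joint cumulant of
$L(f_1),\dots,L(f_4)$ is $\mathfrak K_4\int f_1f_2f_3f_4$. Hence, if $\E L'=0$,
\begin{equation}\label{eq:four}
\mathrm{Cov}\big(L(f_1)L(f_2),L(f_3)L(f_4)\big)
=\mathfrak K_4\int f_1f_2f_3f_4+\int f_1f_3\int f_2f_4+\int f_1f_4\int f_2f_3 .
\end{equation}

\section{Estimating non-linear functionals of trawl functions}
\label{sec:results}

We observe $X_0,X_{\Delta_n},\dots,X_{n\Delta_n}$, where $\Delta_n\to0$ and
$T_n:=n\Delta_n\to\infty$. With $\bar X_n=n^{-1}\sum_{k=0}^{n-1}X_{k\Delta_n}$,
the estimator of $a$ in \cite{S} is the step function
\[
\hat a(s)=-\frac1{T_n}\sum_{k=l}^{n-1}
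(X_{(k-l)\Delta_n}-\bar X_n)(X_{(k+1)\Delta_n}-X_{k\Delta_n}),
\qquad l=[s/\Delta_n],\quad 0\le s<T_n .
\]
Let $\tau_n(t)=[t/\Delta_n]\Delta_n$, and let $N_n\le n$ be integers with
$N_n\Delta_n\to\infty$. The Riemann sums studied in \cite{S} are
\begin{gather*}
\Psi^n_t(g)=\int_0^{\tau_n(t)}g(\hat a(s))\dd s,\\
\Lambda^n_t(g)=\int_{\tau_n(t)}^{T_n}g(\hat a(s))\dd s,\qquad
\bar\Lambda^n_t(g)=\int_{\tau_n(t)}^{N_n\Delta_n}g(\hat a(s))\dd s .
\end{gather*}

\subsection{Limit theorems for $\Psi^n(g)$, $\Lambda^n(g)$ and
$\bar\Lambda^n(g)$}

For $d\in\{1,2\}$ and $p,q\ge0$, let $\mathfrak C^d_{p,q}$ be the class of
$g\in\mathcal C^d(\R)$ such that $g^{(j)}(0)=0$ for $j<d$,
$g^{(d)}(x)=\mathrm O(|x|^p)$ as $x\to0$, and $g^{(d)}(x)=\mathrm O(|x|^q)$ as
$|x|\to\infty$.\footnote{In \cite{S} the last condition is printed with
$x\to+\infty$, but the proofs there use it in both directions.} Such a $g$ is
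$\mathrm O(x^{d+p})$ on $[0,a(0)]$, so $\Lambda_t(g)$ is well defined.

We first record the consistency results, which are Theorems 1, 2 and 4 of
\cite{S}. They are not needed for the CLTs.

\begin{proposition}\label{prop:lln}
The following convergences hold in probability, uniformly on $[0,T]$.
\begin{enumerate}
\item If $g$ is continuous, $|g(x)|\le C(1+|x|^q)$ for some $q\geq0$, and
$\E|L'|^{2q}<\infty$, then $\Psi^n(g)\to\Psi(g)$.
\item Let $g\in\mathfrak C^1_{p,q}$ with $p\ge1$, and
$\E|L'|^{2((p\vee q)+1)}<\infty$. If $p>1$, then $\Lambda^n(g)\to\Lambda(g)$. If
$N_n/n\to0$, then $\bar\Lambda^n(g)\to\Lambda(g)$.
\end{enumerate}
\end{proposition}

The CLTs require the following.

\begin{assumption}\label{as}
$n\Delta_n^3\to0$, and $\E|L'|^{r_0}<\infty$ for some $r_0>4$.
\end{assumption}

Their covariances are expressed through the kernel
\begin{equation}\label{eq:Sigma}
\Sigma_a(s,u)=\mathfrak K_4\,a(s\vee u)
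+\int_\R\big[b(v)b(v+s-u)+b(v+s)b(u-v)\big]\dd v,\qquad s,u\ge0 .
\end{equation}

\begin{theorem}\label{thm:Psi}
Let Assumption~\ref{as} hold. Suppose that $g\in\mathcal C^2(\R)$, that
$|g''(x)|\le C(1+|x|^q)$ for some $q\ge0$, and that $\E|L'|^{2(q+2)}<\infty$.
Then $\sqrt{T_n}\,(\Psi^n(g)-\Psi(g))\Longrightarrow Z$, where $Z$ is a
continuous centred Gaussian process with
\[
\E Z_tZ_{t'}=\int_0^t\!\int_0^{t'}g'(a(s))\,\Sigma_a(s,u)\,g'(a(u))\dd u\dd s .
\]
\end{theorem}

\begin{theorem}\label{thm:Lambda}
Let Assumption~\ref{as} hold. Suppose that $g\in\mathfrak C^2_{p,q}$ and
$\E|L'|^{2((p\vee q)+2)}<\infty$.
\begin{enumerate}
\item If $p>1$, then $\sqrt{T_n}\,(\Lambda^n(g)-\Lambda(g))\Longrightarrow Z$,
where $Z$ is a continuous centred Gaussian process with
\[
\E Z_tZ_{t'}=\int_t^\infty\!\int_{t'}^\infty
g'(a(s))\,\Sigma_a(s,u)\,g'(a(u))\dd u\dd s .
\]
\item For arbitrary $p,q\ge0$, the same holds with $\bar\Lambda^n$ in place of
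$\Lambda^n$, provided that
\begin{equation}\label{eq:window}
\frac{N_n\Delta_n}{\sqrt{T_n}}\to0
\qquad\text{and}\qquad
\sqrt{T_n}\int_{N_n\Delta_n}^\infty a(s)^{2+p}\dd s\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems~\ref{thm:Psi} and~\ref{thm:Lambda} contain Theorems 5 and 6 of \cite{S}.
\begin{enumerate}
\item \emph{The trawl function.} In addition to our hypotheses, \cite{S} assumes
that $a(s)=\int_s^\infty\phi$, where $\phi$ is c\`adl\`ag, strictly positive and
$\mathrm O(s^{-\alpha-1})$ at infinity for some $\alpha>1$. Dropping this admits
compactly supported $a$, which is the null hypothesis of the test for
$T$-dependence proposed there.

\item \emph{The window.} In place of \eqref{eq:window}, \cite{S} assumes that
$n\Delta_n^\varpi\asymp1$ with $1<\varpi<3$, and that $N_n/n^\kappa$ has a finite
positive limit, where
\[
\frac1\varpi+\frac{\varpi-1}{2\varpi((2+p)\alpha-1)}<\kappa<
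\frac12\Big(1+\frac1\varpi\Big).
\]
Then $T_n\asymp n^{1-1/\varpi}$ and
$N_n\Delta_n\asymp n^{\kappa-1/\varpi}\to\infty$. The upper bound on $\kappa$
gives the first half of \eqref{eq:window}. The lower bound gives
$\sqrt{T_n}(N_n\Delta_n)^{1-(2+p)\alpha}\to0$, and hence the second half, because
$a(s)=\mathrm O(s^{-\alpha})$.

\item \emph{The covariance.} The kernel of \cite{S} is
\[
\mathfrak K_4a(s\vee u)+\sigma_2(s,u)+\sigma_2(u,s)+\sigma_3(s,u)+\sigma_3(u,s),
\]
with $\sigma_2(s,u)=\int_0^\infty b(v)b(v-s+u)\dd v$ and
$\sigma_3(s,u)=\int_0^\infty b(v+u)b(s-v)\dd v$. This equals \eqref{eq:Sigma}:
split the integral there at $0$, change $v$ to $-v$ on the negative half-line,
and use that $b$ is odd.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:est} proves the moment inequality and applies it to $\hat a$.
Consistency is deduced in Section~\ref{sec:lln}, and the CLTs in
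Section~\ref{sec:clt}.

Adding a constant to $X$ does not change $\hat a$, so we assume $\E L'=0$. We
write $\Delta=\Delta_n$ and take $n$ so large that $\Delta\le1\le T_n$ and
$T<N_n\Delta$ (or just $T<T_n$ when no window is involved). The symbol $\lesssim$
hides a constant depending only on $a$, $g$, $T$, the law of $L'$ and the moment
order $r$.

\subsection{Preliminary estimates and decompositions}\label{sec:est}

\begin{lemma}\label{lem:key}
Let $r\ge2$ and $\E|L'|^{2r}<\infty$. Let $(F_k)$ and $(G_k)$ be finite sequences
of Borel sets of measure at most $|A|$, with the $G_k$ pairwise disjoint. Put
$Q=\sum_k\langle L(F_k)L(G_k)\rangle$. Then
\[
\E|Q|^r\lesssim\theta+\theta^{r/2},\qquad\text{where}\quad
\theta=\sum_k\big(|F_k|^{2/r}|G_k|+|F_k\cap G_k|\big).
\]
In particular, $\|Q\|_r\lesssim(1+\sum_k|G_k|)^{1/2}$.
\end{lemma}

\begin{proof}
For $\rho\in\{2,4,r,2r\}$ we have
\begin{equation}\label{eq:mom}
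\E|L(F)|^\rho\lesssim|F|\qquad\text{whenever }|F|\le|A| .
\end{equation}
Indeed, let $|F|>0$ and fix a rectangle $H$ of integer area at least $|A|$, so
that $\E|L(H)|^\rho<\infty$. Cut $H$ into $[|H|/|F|]\ge|H|/(2|F|)$ pieces of area
$|F|$ and a remainder, and apply the lower bound in \eqref{eq:ros}.

Now partition $F_k$ into
\[
F_k^0=F_k\cap G_k,\qquad F_k^+=F_k\cap\bigcup_{j>k}G_j,\qquad
F_k^-=F_k\setminus\bigcup_{j\ge k}G_j ,
\]
and split $Q=Q^0+Q^++Q^-$ accordingly.

Let $\mathcal F_k$ be generated by the restriction of $L$ to the complement of
$\bigcup_{j>k}G_j$. Then $L(F_k^-)$ is $\mathcal F_{k-1}$-measurable, while
$L(G_k)$ is $\mathcal F_k$-measurable and independent of $\mathcal F_{k-1}$. So
the terms of $Q^-$ are martingale differences. By \eqref{eq:ros}, Minkowski's
inequality in $L^{r/2}$ and \eqref{eq:mom},
\[
\E|Q^-|^r\lesssim\Big(\sum_k\|L(F_k^-)\|_r^2\,|G_k|\Big)^{r/2}
+\sum_k|F_k||G_k|\lesssim\theta^{r/2}+\theta .
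\]
Since $F_k^+$ avoids $\bigcup_{j\le k}G_j$, the same argument with the order of
the indices reversed bounds $Q^+$.

The terms of $Q^0$ are independent. Write
$L(F_k^0)L(G_k)=L(F_k^0)^2+L(F_k^0)L(G_k\setminus F_k)$, where the last two
factors are independent. By \eqref{eq:mom}, the absolute moments of this variable
of orders $2$ and $r$ are $\lesssim|F_k^0|$. Hence \eqref{eq:ros} gives
$\E|Q^0|^r\lesssim\theta^{r/2}+\theta$. The last assertion follows from
$\theta\lesssim\sum_k|G_k|$.
\end{proof}

To apply the lemma, put for $k\in\mathbb Z$
\begin{gather*}
A^k=A_{k\Delta},\qquad Y_k=L(A^k),\qquad
B_k=A^{k+1}\setminus A^k,\qquad D_k=A^k\setminus A^{k+1},\\
\gamma_k=\Gamma(k\Delta),\qquad
b_k=\gamma_k-\gamma_{k+1}=\int_{k\Delta}^{(k+1)\Delta}b(v)\dd v .
\end{gather*}
Since $a$ is monotone, each point of the plane lies in $A_t$ for an interval of
times $t$. Hence the $B_k$ are pairwise disjoint, and so are the $D_k$. For the
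same reason, when $l\ge0$,
\begin{equation}\label{eq:geom}
\one_{A^{k-l}}(\one_{A^k}-\one_{A^{k+1}})=\one_{A^{k-l}\cap D_k},
\end{equation}
and the sets $A^{k-l}\cap D_k$ decrease with $l$. From
$|A^j\cap A^k|=\gamma_{k-j}$ we get $\E Y_j(Y_k-Y_{k+1})=b_{k-j}$,
$|A^{k-l}\cap D_k|=b_l$ and $|B_k|=|D_k|=b_0\le a(0)\Delta$.

For $s\ge0$ and $l=[s/\Delta]$, define
\[
W_k(s)=Y_{k-l}(Y_k-Y_{k+1})=L(A^{k-l})\big(L(D_k)-L(B_k)\big),
\]
and
\[
\xi_n(s)=\frac1{\sqrt{T_n}}\sum_{k=0}^{n-1}\langle W_k(s)\rangle,\qquad
\bar a(s)=\frac{b_l}\Delta,\qquad
\zeta_n(s)=\sqrt{T_n}\,\big(\hat a(s)-\bar a(s)\big),
\]
the last for $s<T_n$ only. The function $\bar a$ averages $a$ over the cells of
the grid. Thus $\int_0^\infty\bar a=|A|$ and
\begin{equation}\label{eq:abar}
\int_0^\infty|\bar a-a|\dd s\le
\Delta\sum_{l\ge0}\big(a(l\Delta)-a((l+1)\Delta)\big)=a(0)\Delta .
\end{equation}

\begin{lemma}\label{lem:ahat}
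Let $r\ge2$ and $\E|L'|^{2r}<\infty$. Then $\|\xi_n(s)\|_r\lesssim1$ for
$s\ge0$. For $0\le s<T_n$,
\[
\|\zeta_n(s)-\xi_n(s)\|_r\lesssim\sqrt{(1+s)/T_n},
\qquad\text{and hence}\qquad\|\zeta_n(s)\|_r\lesssim1 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:key}, applied with $G_k=D_k$ and with $G_k=B_k$, gives
$\|\sum_{k<m}\langle W_k(s)\rangle\|_r\lesssim(1+m\Delta)^{1/2}$, where the sum
starts at $k=0$. Taking $m=n$ proves the first claim. Since $\E W_k(s)=b_l$, the
definition of $\hat a$ yields
\[
\sqrt{T_n}\,\big(\zeta_n(s)-\xi_n(s)\big)
=-\sum_{k=0}^{l-1}\langle W_k(s)\rangle-lb_l+\bar X_n(Y_n-Y_l).
\]
The first term has norm $\lesssim(1+s)^{1/2}$. Moreover
$lb_l\le l\Delta\,a(l\Delta)\le|A|$, and
$\|\bar X_n(Y_n-Y_l)\|_r\le2\|X_0\|_{2r}^2$.
\end{proof}

Finally, we set up a common notation for the three estimators. Let
$\mathcal S^n$ be the estimator and $\mathcal S$ its target, and define $J_t$,
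$J$ and $M_n$ as follows.
\[
\begin{array}{c|ccccc}
\text{case}&\mathcal S^n&\mathcal S&J_t&J&M_n\\\hline
\text{(a)}&\Psi^n(g)&\Psi(g)&[0,t]&[0,T]&T_n\\
\text{(b)}&\Lambda^n(g)&\Lambda(g)&[t,\infty)&[0,\infty)&T_n\\
\text{(c)}&\bar\Lambda^n(g)&\Lambda(g)&[t,\infty)&[0,\infty)&N_n\Delta
\end{array}
\]
As $g\circ a$ is bounded, we have, uniformly in $t\le T$,
\begin{equation}\label{eq:common}
\mathcal S^n_t-\mathcal S_t=\int_{J_{\tau_n(t)}}e_n(s)\dd s+\mathrm O(\Delta),
\qquad e_n(s):=g(\hat a(s))\one_{s<M_n}-g(a(s)).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:lln}}\label{sec:lln}

By \eqref{eq:common}, it suffices to show that $\int_J\E|e_n|\dd s\to0$. In case
(a), take $r=q\vee2$. By Lemma~\ref{lem:ahat}, $\hat a(s)$ is bounded in $L^r$
uniformly in $s$, and converges in $L^r$ to $a(s)$. So $\E|e_n(s)|\to0$
boundedly, which is enough.

In cases (b) and (c), take $r=(p\vee q)+1$. For $x\in[0,a(0)]$ and $y\in\R$, the
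mean value theorem gives $|g(x+y)-g(x)|\lesssim x|y|+|y|^{p+1}+|y|^r$. Apply this
with $x=\bar a(s)$ and $y=\zeta_n(s)/\sqrt{T_n}$. By Lemma~\ref{lem:ahat} and
\eqref{eq:abar},
\[
\int_J\E|e_n|\dd s\lesssim T_n^{-1/2}+M_nT_n^{-(p+1)/2}+\Delta
+\int_{M_n}^\infty a(s)\dd s\to0 .\tag*{\qed}
\]

\subsection{Proof of Theorems~\ref{thm:Psi} and~\ref{thm:Lambda}}\label{sec:clt}

We first find the limiting covariance of $\xi_n$, then prove a CLT for its linear
functionals, and finally linearise $g$.

\begin{lemma}\label{lem:cov}
For all $s,u\ge0$, we have $\E\,\xi_n(s)\xi_n(u)\to\Sigma_a(s,u)$.
\end{lemma}

\begin{proof}
Let $l=[s/\Delta]$ and $l'=[u/\Delta]$. Apply \eqref{eq:four} with
$f_1=\one_{A^{-l}}$, $f_2=\one_{A^0}-\one_{A^1}$, $f_3=\one_{A^{i-l'}}$ and
$f_4=\one_{A^i}-\one_{A^{i+1}}$. By \eqref{eq:geom}, $f_1f_2f_3f_4$ is the
indicator of $A^{-l}\cap D_0\cap A^{i-l'}\cap D_i$. This set is empty for
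$i\ne0$, and has measure $b_{l\vee l'}$ for $i=0$. Therefore
\[
c_i:=\mathrm{Cov}(W_0(s),W_i(u))=\mathfrak K_4b_{l\vee l'}\one_{i=0}
+\gamma_{i+l-l'}(b_i-b_{i-1})+b_{i+l}b_{l'-i}.
\]
By stationarity, $\E\,\xi_n(s)\xi_n(u)=\Delta^{-1}\sum_{i\in\mathbb Z}w_ic_i$
with $w_i=(1-|i|/n)^+$. Summing by parts,
\[
\sum_iw_i\gamma_{i+l-l'}(b_i-b_{i-1})
=\sum_iw_ib_ib_{i+l-l'}+\sum_i(w_i-w_{i+1})\gamma_{i+1+l-l'}b_i .
\]
The last sum is at most $2|A|^2/n$ in absolute value, because
$\sum_i|b_i|=2|A|$. Writing $i=[v/\Delta]$ under the integral sign, we obtain
\[
\E\,\xi_n(s)\xi_n(u)=\mathfrak K_4\frac{b_{l\vee l'}}\Delta
+\int_\R w_i\Big(\frac{b_i}\Delta\frac{b_{i+l-l'}}\Delta
+\frac{b_{i+l}}\Delta\frac{b_{l'-i}}\Delta\Big)\dd v+\mathrm O(1/T_n).
\]
Now $b_{l\vee l'}/\Delta\to a(s\vee u)$. For fixed $v$ we have $w_i\to1$, and
$b_j/\Delta\to b(x)$ whenever $j\Delta\to x\ne0$. So the integrand converges
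almost everywhere to that of \eqref{eq:Sigma}. It is dominated by the integrable
function $2a(0)\,a((|v|-s-2)^+)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\E|L'|^{2r}<\infty$ for some $r>2$, and let $h\in L^1([0,\infty))$. Then
\[
\int_0^\infty h(s)\xi_n(s)\dd s\overset{d}{\to}N(0,\sigma^2),\qquad
\sigma^2=\int_0^\infty\!\!\int_0^\infty h(s)\Sigma_a(s,u)h(u)\dd u\dd s .
\]
\end{lemma}

\begin{proof}
We may assume $\int|h|\le1$. By Lemmas~\ref{lem:ahat} and~\ref{lem:cov} and
dominated convergence, the variance of $\int h\xi_n$ tends to $\sigma^2$.

\textbf{Step 1: Independent blocks.} Let $m=\lceil n/\sqrt{T_n}\rceil$, so that
$m\Delta\to\infty$ and $m/n\to0$. Divide $\{0,\dots,n-1\}$ into the blocks
$I_j=\{k<n:jm\le k<(j+1)m\}$, $j\ge0$, of which at most $2n/m$ are non-empty. Let
$S_j=(jm\Delta,(j+1)m\Delta]\times\R$ be the strip over the $j$th block. For
$k\in I_j$, define $W_k^*(s)$ like $W_k(s)$, but with $L(\cdot\cap S_j)$ in place
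of $L$. Put
\[
\xi_n^*(s)=\frac1{\sqrt{T_n}}\sum_{k=0}^{n-1}\langle W_k^*(s)\rangle,\qquad
U_j=\frac1{\sqrt{T_n}}\int_0^\infty h(s)\sum_{k\in I_j}
\langle W_k^*(s)\rangle\dd s .
\]
Then $\int h\xi_n^*=\sum_jU_j$, and the $U_j$ are centred. They are independent
because the strips are disjoint. Lemma~\ref{lem:key} and Minkowski's inequality
give $\|U_j\|_r\lesssim(m\Delta/T_n)^{1/2}=(m/n)^{1/2}$, whence
\begin{equation}\label{eq:lyap}
\sum_j\E|U_j|^r\lesssim(m/n)^{r/2-1}\to0 .
\end{equation}

\textbf{Step 2: The error.} Let $k\in I_j$ and $d_k=(k-jm)\Delta$. Write $S=S_j$
and $F=A^{k-l}$, and let $G$ be $B_k$ or $D_k$. Then
\begin{equation}\label{eq:swap}
L(F)L(G)-L(F\cap S)L(G\cap S)=L(F\setminus S)L(G)+L(F\cap S)L(G\setminus S).
\end{equation}
We have $B_k\subset(k\Delta,(k+1)\Delta]\times\R\subset S$, while $F$ and $D_k$
can leave $S$ only on the left. Thus
\begin{gather*}
|F\setminus S|=\Gamma((d_k-l\Delta)^+)\le\Gamma((d_k-s)^+),\\
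|G\setminus S|\le\int_{d_k}^\infty\big(a(v)-a(v+\Delta)\big)\dd v
\le\Delta\,a(d_k).
\end{gather*}
Sum each of the two products on the right of \eqref{eq:swap} over $0\le k<n$, and
apply Lemma~\ref{lem:key} with exponent $2$. In both sums the $k$th term of
$\theta$ is $\lesssim\Delta|F\setminus S|+|G\setminus S|$. Therefore
\[
\|\xi_n(s)-\xi_n^*(s)\|_2^2
\lesssim\frac1n\sum_{k=0}^{n-1}\big[\Gamma((d_k-s)^+)+a(d_k)\big]
\le\frac2m\sum_{i=0}^{m-1}\big[\Gamma((i\Delta-s)^+)+a(i\Delta)\big].
\]
The right-hand side is bounded uniformly in $s$ and $n$. For fixed $s$ it tends
to $0$, since $\Gamma$ and $a$ vanish at infinity and $m\Delta\to\infty$. By
Minkowski's inequality and dominated convergence,
$\|\int h\xi_n-\sum_jU_j\|_2\to0$. In particular $\sum_j\E U_j^2\to\sigma^2$, and
\eqref{eq:lyap} and Lyapunov's CLT finish the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Psi} and~\ref{thm:Lambda}]
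We use cases (a)--(c) of Section~\ref{sec:est}, with $p=0$ in case (a) and the
convention $0^0=1$. Let $r=\max\{p+2,q+2,r_0/2\}>2$. Then $\E|L'|^{2r}<\infty$
and $|g''(x)|\lesssim|x|^p+|x|^{r-2}$ on $\R$. Both $g$ and $g'$ are Lipschitz on
$[0,a(0)]$. The function $h=g'(a)\one_J$ is bounded and integrable, since
$|h|\lesssim a$ in cases (b) and (c).

\textbf{Step 1: Linearisation.} We claim that
\begin{equation}\label{eq:lin}
\int_J\E\big|\sqrt{T_n}\,e_n(s)-h(s)\xi_n(s)\big|\dd s\to0 .
\end{equation}
The set $J\cap[M_n,\infty)$ is empty in case (a). In the other cases it
contributes
\[
\lesssim\sqrt{T_n}\int_{M_n}^\infty a(s)^{2+p}\dd s+\int_{M_n}^\infty|h(s)|\dd s .
\]
This tends to $0$, by \eqref{eq:window} in case (c), and because
$\int_{T_n}^\infty a^{2+p}\lesssim a(T_n)\le|A|/T_n$ in case (b).

On $K_n=J\cap[0,M_n)$, put
$R_n=\sqrt{T_n}\,[g(\hat a)-g(\bar a)]-g'(\bar a)\zeta_n$. Then
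\[
\sqrt{T_n}\,e_n-h\xi_n=R_n+\sqrt{T_n}\,[g(\bar a)-g(a)]
+[g'(\bar a)-g'(a)]\zeta_n+h\,[\zeta_n-\xi_n].
\]
By \eqref{eq:abar} and Lemma~\ref{lem:ahat}, the two middle terms contribute
$\lesssim\sqrt{T_n}\,\Delta=\sqrt{n\Delta^3}\to0$. The contribution of the last
term tends to $0$ by Lemma~\ref{lem:ahat} and dominated convergence. For $R_n$,
Taylor's formula gives
\[
|g(x+y)-g(x)-g'(x)y|\lesssim x^py^2+|y|^{p+2}+|y|^r,
\qquad x\in[0,a(0)],\ y\in\R .
\]
Taking $x=\bar a(s)$ and $y=\zeta_n(s)/\sqrt{T_n}$, we get from
Lemma~\ref{lem:ahat} that
\[
\E|R_n(s)|\lesssim T_n^{-1/2}\,\bar a(s)^p+T_n^{-(p+1)/2}.
\]
In cases (a) and (c), the integral of this bound over $K_n$ is
$\lesssim|K_n|/\sqrt{T_n}\to0$. In case (b), where $p>1$ and
$\bar a^p\lesssim\bar a$, it is $\lesssim T_n^{-1/2}+T_n^{(1-p)/2}\to0$. This
proves \eqref{eq:lin}.

\textbf{Step 2: Weak convergence.} Let $V^n_t=\int_{J_t}h(s)\xi_n(s)\dd s$ for
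$0\le t\le T$. Any linear combination of values of $V^n$ is the integral of
$\xi_n$ against a fixed integrable function. By Lemma~\ref{lem:clt} and the
Cram\'er--Wold device, the finite-dimensional distributions of $V^n$ converge to
the centred Gaussian laws stated in the theorems. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:holder}
|V^n_t-V^n_{t'}|\lesssim|t-t'|^{1/2}\Big(\int_0^T\xi_n(s)^2\dd s\Big)^{1/2},
\end{equation}
and the last factor is bounded in $L^2$ by Lemma~\ref{lem:ahat}, as is $V_0^n$.
By the Arzel\`a--Ascoli theorem, $(V^n)$ is tight in $\mathcal C([0,T])$. Hence
it converges weakly there to $Z$. Finally, \eqref{eq:common}, \eqref{eq:lin},
\eqref{eq:holder} and $\sqrt{T_n}\,\Delta\to0$ show that
\[
\sup_{t\le T}\big|\sqrt{T_n}\,(\mathcal S^n_t-\mathcal S_t)-V^n_t\big|
\overset{\mathbb P}{\to}0 .
\]
Therefore $\sqrt{T_n}\,(\mathcal S^n-\mathcal S)\Longrightarrow Z$.
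\end{proof}

\end{document}
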